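\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\To}{\longrightarrow}
\newcommand{\ip}[2]{\langle #1 | #2 \rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Sutured TQFT, exterior algebra and contact elements on all surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mathews proved that sutured TQFT over $\Z$ is unique on discs. We show that, on all surfaces, every sutured TQFT is a quotient of Fink's exterior algebra theory. It equals that theory exactly when Mathews' tenth axiom holds. This identifies the sutured Floer homology of $(\Sigma\times S^1,F\times S^1)$ over $\Z$, with its contact elements and gluing maps, and extends Fink's theorem over $\Z_2$. We then give an algebraic characterisation of the contact elements, for every $\Sigma$ and $F$. Finally we determine all possible ranks of a sutured TQFT on once-punctured surfaces. Sutured Floer homology is the only theory whose ranks grow faster than polynomially in the genus.
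\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Sutures beyond the disc}

Draw some disjoint curves $\Gamma$ on a surface $\Sigma$, ending at a fixed set $F\subset\partial\Sigma$, and label the complementary regions alternately positive and negative. A \emph{sutured TQFT} turns this picture into an element $c(\Gamma)$, defined up to sign, of an abelian group $V(\Sigma,F)$, in a way that respects gluing. The motivating example, due to Honda--Kazez--Mati\'c \cite{HKM}, is the sutured Floer homology of $\Sigma\times S^1$ with its contact elements.

In \cite{M11} Mathews gave nine axioms for such a theory. His main theorem is that they determine it on discs: the groups form a non-commutative Fock space, and the \emph{suture elements} $c(\Gamma)$ form an explicit subset of it. He noted that uniqueness fails in higher genus, and added an optional tenth axiom, which says that certain gluing maps are isomorphisms. This axiom fixes the ranks of the groups. It does not obviously fix the suture elements, because the linear relations among them are given only up to sign.

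There is a natural candidate for the answer on all surfaces, constructed by Fink \cite{Fink}. Let $C_+$ be the positive part of $\partial\Sigma$ and $R_+$ the positive region of $\Gamma$, and put
\[
U(\Sigma,F)=\Lambda\, H_1(\Sigma,C_+;\Z).
\]
If every region of $\Gamma$ meets $\partial \Sigma$, let $\omega(\Gamma)$ be $\pm$ the wedge product of a basis of $H_1(R_+,C_+)$. Otherwise let $\omega(\Gamma)=\{0\}$. Fink proved that this theory agrees with sutured Floer homology over $\Z_2$.

\subsection{Filling a hole resolves signs}

Our first result extends the main theorem of \cite{M11} from discs to all surfaces, with no further axiom. (The detailed statement is theorem \ref{thm:main}.)

\begin{thm}\label{thm:intro1}
In any sutured TQFT there are surjections $\pi:U(\Sigma,F)\To V(\Sigma,F)$ taking $\omega(\Gamma)$ to $c(\Gamma)$ for every $\Gamma$. They are all isomorphisms if and only if the tenth axiom holds. In particular
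\[
SFH(-\Sigma\times S^1,-F\times S^1;\Z)\cong\Lambda\, H_1(\Sigma,C_+;\Z),
\]
compatibly with contact elements and gluing maps.
\end{thm}

Two observations control the signs. First, two linear maps which agree up to sign on each suture element agree up to a single sign on each Euler class summand, even if the target has torsion. Second, all the crossings of $\Gamma$ with a given non-separating arc can be enclosed in an annulus which $\Gamma$ meets in parallel strands. The problem thus moves to the annulus, where we can fill in the hole and read off the sign on a disc.

\subsection{Recognising suture elements}

A nonzero $\omega(\Gamma)$ amounts to a sublattice $L$ of $H=H_1(\Sigma,C_+)$, and we would like to know which sublattices occur. The lattice $H$ has a unimodular, asymmetric intersection form $\ip{\cdot}{\cdot}$, and a boundary map $\partial$ to the free abelian group on the positive boundary arcs. Put $L^\perp=\{y:\ip{L}{y}=0\}$, and call a sublattice \emph{primitive} if it is a direct summand.

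\begin{thm}\label{thm:intro2}
Let $\Sigma$ be connected. The nonzero suture elements of $U(\Sigma,F)$ are exactly the wedge products of bases of those primitive sublattices $L\subset H$ for which
\begin{enumerate}
\item[(i)] $L+L^\perp$ is primitive, and
\item[(ii)] each of $\partial L$ and $\partial(L^\perp)$ is generated by differences of two boundary arcs.
\end{enumerate}
\end{thm}

By theorem \ref{thm:intro1}, this classifies the contact elements of $S^1$-invariant contact structures on every $(\Sigma\times S^1,F\times S^1)$. On a disc the criterion becomes very short: the nonzero suture elements are the decomposable $x$ with $\ip{x}{x}=\pm1$.

\subsection{Life without the tenth axiom}

The other sutured TQFTs are proper quotients of $U$, and they turn out to be much smaller. Let $T_g$ be the genus $g$ surface with one boundary circle and two marked points, so $\rank U(T_g)=4^g$.

\begin{thm}\label{thm:intro3}
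Either a sutured TQFT $V$ is isomorphic to $U$ on all surfaces, or $\rank V(T_g)$ is bounded by a polynomial in $g$. Every positive degree of polynomial growth occurs.
\end{thm}

In theorem \ref{thm:ranks} we list all the sequences $\rank V(T_g)$ which occur.

\subsection{What this paper does}

First, it proves uniqueness over $\Z$. The theory $U$ and uniqueness over $\Z_2$ are due to Fink \cite{Fink}; see also Mathews' structure theory over $\Z_2$ and with twisted coefficients \cite{Itsy,Twisty}. Fink raises the comparison over $\Z$ as his first open question. He expects a positive answer and mentions a sketch of a proof, but I know of no proof in the literature. Ours takes the disc theorem of \cite{M11} as input. Its rigidity lemma strengthens the nondegeneracy property in \cite[proposition 3.7]{M11}, and the device of filling a hole was used in \cite{M13} for an annulus with four marked points.

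Second, it classifies suture elements. This was known for discs, by a combinatorial description \cite{M10,M11}, and for the annulus and punctured torus with two marked points on each boundary circle \cite{Massot,M13}. Fink \cite{Fink} asks for an algebraic characterisation on discs, and theorem \ref{thm:intro2} gives one on all surfaces. The proof realises automorphisms of homology by mapping classes, a standard technique (compare \cite{Putman}). Similar asymmetric forms on ribbon graphs appear as Euler forms of gentle algebras \cite{JM}.

Third, it studies the theories which fail the tenth axiom. Those which split by Euler class correspond to ideals in $U$. We determine these ideals rationally on the surfaces $T_g$. We do not list them on all surfaces, and we do not treat twisted coefficients.

\subsection{Structure of this paper}

The algebra comes first, in section \ref{sec:algebra}. Section \ref{sec:tqft} recalls sutured TQFT and the theory $U$. Theorems \ref{thm:intro1}, \ref{thm:intro2} and \ref{thm:intro3} are proved in sections \ref{sec:iso}, \ref{sec:elements} and \ref{sec:without} respectively. For the first of them, only section \ref{sec:noncrossing} of the algebra is needed.

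\section{Lattices and exterior algebras}\label{sec:algebra}

For a sublattice $L$ of a lattice $H$, let $[L]\subset\Lambda H$ be the pair of generators of $\Lambda^{\rank L}L$. For a finite nonempty set $P$, let $A\subset\Z^P$ be the lattice of vectors with coordinate sum zero. A \emph{partition lattice} is a subgroup of $A$ generated by differences $p-q$ with $p,q\in P$. Equivalently, it is the group $A_\lambda$ of vectors summing to zero on each block of a partition $\lambda$ of $P$. Partition lattices are primitive.

\subsection{Noncrossing partitions and signs}\label{sec:noncrossing}

Let $P=\{p_0,\ldots,p_{n-1}\}$ be cyclically ordered. Call the elements of $[A_\lambda]$, for $\lambda$ a noncrossing partition, \emph{noncrossing elements}. For $n\geq2$ let $A_i\subset A$ be the sum-zero lattice of $P\setminus\{p_i\}$, and let $\alpha_i=p_{i+1}-p_i$. Fix a degree $k$ and put
\[
Y_i=\Lambda^kA_i,\qquad Z_i=\alpha_i\wedge\Lambda^{k-1}A=\alpha_i\wedge\Lambda^{k-1}A_i .
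\]
Since $A=A_i\oplus\Z\alpha_i=A_{i+1}\oplus\Z\alpha_i$, we have
\begin{equation}\label{eq:YZ}
\Lambda^kA=Y_i\oplus Z_i=Y_{i+1}\oplus Z_i .
\end{equation}

\begin{lem}\label{lem:rigid}
Let $f,g$ be homomorphisms from $\Lambda^kA$ to any abelian group. If $f(x)=\pm g(x)$ for each noncrossing element $x$ of degree $k$, then $f=g$ or $f=-g$.
\end{lem}

\begin{proof}
Use induction on $n$. If $k\geq n-1$, then $\Lambda^kA$ is zero or is generated by one noncrossing element. So let $0\le k<n-1$. The maps $x\mapsto x$ and $x\mapsto\alpha_i\wedge x$ from $\Lambda A_i$ to $\Lambda A$ preserve noncrossing elements: they add $p_i$ as a singleton, or to the block of $p_{i+1}$. By induction, $f=\pm g$ on each $Y_i$ and on each $Z_i$.

Suppose $f\neq g$ and $f\neq -g$. We may assume $f=g$ on $Y_0$. By \eqref{eq:YZ}, this forces $f=-g$ on $Z_0$, which forces $f=g$ on $Y_1$. Continuing, $f=g$ on every $Y_i$. But the $Y_i$ span $\Lambda^kA$, since a product of $k$ of the basis vectors $p_1-p_0,\ldots,p_{n-1}-p_0$ omits at least one of them. This is a contradiction.
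\end{proof}

\subsection{Marked lattices}

A \emph{marked lattice} on $P$ is a lattice $M$ with a unimodular bilinear form $\ip{\cdot}{\cdot}$ and a homomorphism $\partial:M\To A$, such that $\partial M$ is a partition lattice and
\begin{equation}\label{eq:sym}
\ip{x}{y}+\ip{y}{x}=\partial x\cdot\partial y .
\end{equation}
Here the dot is the standard inner product on $\Z^P$. We write $\partial_p x$ for the $p$-coordinate of $\partial x$. Isomorphisms must preserve the form and commute with $\partial$.

We write $M=M_1*M_2$ if $M=M_1\oplus M_2$ and $\ip{M_1}{M_2}=0$. Both summands are then unimodular. By \eqref{eq:sym}, $M$ is determined by the restrictions of the form and of $\partial$ to the summands.

By unimodularity, for each $p\in P$ there is a unique $b_p\in M$ with $\ip{b_p}{\cdot}=\partial_p$.

\begin{lem}\label{lem:bp}
There is $q\in P$, possibly equal to $p$, with $\partial b_p=p-q$ and $\ip{\cdot}{b_p}=-\partial_q$. This holds even if $\partial M$ is not assumed to be a partition lattice.
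\end{lem}

\begin{proof}
By \eqref{eq:sym}, $|\partial b_p|^2=2\ip{b_p}{b_p}=2\,p\cdot\partial b_p$. So $p-\partial b_p$ is an integer vector of length $1$ and coordinate sum $1$, that is, a point $q$. The second claim follows from \eqref{eq:sym}.
\end{proof}

\begin{lem}\label{lem:peel}
If $M$ is a marked lattice with $\partial M\neq0$, then $M=\Z x*M'$, where $M'$ is a marked lattice and $\partial x$ is a difference of two distinct points.
\end{lem}

\begin{proof}
If $\partial x$ is such a difference, then $\ip{x}{x}=1$ and so $M=\Z x*x^\perp$. We need to choose $x$ so that $\partial(x^\perp)$ is a partition lattice. Take $p$ with $\partial_p\neq0$, and $q$ as in lemma \ref{lem:bp}.

If $q\neq p$, let $x=b_p$. Then $x^\perp=\ker\partial_p$, whose image is the partition lattice obtained by removing $p$ from its block.

If $q=p$, take any $x$ with $\partial x=p-p'$ and $p'\neq p$. Then $\partial b_p=0$ and $\ip{x}{b_p}=-1$. So every element of $M$ can be moved into $x^\perp$ by adding a multiple of $b_p$, and $\partial(x^\perp)=\partial M$.
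\end{proof}

Call a primitive sublattice $L$ of a marked lattice \emph{admissible} if $L+L^\perp$ is primitive and $\partial L$, $\partial(L^\perp)$ are partition lattices.

\begin{lem}\label{lem:split}
Let $H$ be a marked lattice with $\partial H=A$. Let $L$ be admissible and $K=L\cap L^\perp$. Choose one point $p_0,\ldots,p_t$ from each block of the partition lattice $\partial L+\partial(L^\perp)$. Then there are marked lattices $L_1,M_0,L_2$ with
\[
H=L_1*(M_0*L_2),\qquad L=L_1\oplus K .
\]
Moreover $M_0$ has a basis $k_1,y_1,\ldots,k_m,y_m$, with $m\geq t$ and the $k_i$ a basis of $K$, such that
\begin{gather*}
\partial k_i=0,\qquad \partial y_i=p_i-p_0\ \ (i\le t),\qquad \partial y_i=0\ \ (i>t),\\
\ip{k_i}{k_j}=0,\qquad \ip{k_i}{y_j}=\delta_{ij},\qquad \ip{y_i}{y_j}=0\ \ (i<j).
\end{gather*}
\end{lem}

By \eqref{eq:sym}, the pair $(M_0,K)$ is determined up to isomorphism by $m$ and $p_0,\ldots,p_t$.

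\begin{proof}
For $k\in K$ we have $\ip{k}{k}=0$. Hence $\partial k=0$ and $\ip{k}{\cdot}=-\ip{\cdot}{k}$. So $K$ is orthogonal, on both sides, to $L+L^\perp$. Now $L+L^\perp\subset K^\perp$, and both are primitive of corank $m=\rank K$, so they are equal. As $K$ is primitive, the form identifies $H/(L+L^\perp)$ with the dual of $K$.

The map $\partial$ sends $H/(L+L^\perp)$ onto $A/(\partial L+\partial (L^\perp))$, which is free on $p_1-p_0,\ldots,p_t-p_0$. So we can choose a basis of $H/(L+L^\perp)$, and lifts $y_i$ of it, with $\partial y_i$ as stated. Let $k_i$ be the dual basis of $K$. Replacing each $y_j$ by $y_j+\sum_{i<j}\ip{y_i}{y_j}k_i$ makes $\ip{y_i}{y_j}=0$ for $i<j$.

Let $M_0$ be the span of the $k_i$ and $y_i$, and put
\[
L_1=\{x\in L:\ip{x}{y_j}=0\text{ for all }j\},\qquad L_2=\{x\in L^\perp:\ip{y_j}{x}=0\text{ for all }j\}.
\]
Then $L=L_1\oplus K$ and $L^\perp=K\oplus L_2$, so $H=L_1\oplus M_0\oplus L_2$. The pairings $\ip{L_1}{M_0}$, $\ip{L_1}{L_2}$ and $\ip{M_0}{L_2}$ vanish. Finally $\partial L_1=\partial L$, $\partial L_2=\partial(L^\perp)$ and $\partial M_0$ are partition lattices.
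\end{proof}

\subsection{Adding a handle}\label{sec:lefschetz}

Let $E_g$ be a rational vector space with symplectic basis $a_1,b_1,\ldots,a_g,b_g$, and let $\theta=\sum a_i\wedge b_i$. We use the Lefschetz decomposition (see \cite[section 17.2]{FH})
\[
\Lambda E_g=\bigoplus_{i+j+k=g}\Lambda_{(i,j,k)},\qquad \Lambda_{(i,j,k)}=\theta^j\wedge\ker\bigl(\Lambda^kE_g\to\Lambda^{k-2}E_g\bigr),
\]
where the map is contraction with the symplectic form, and $i,j,k\in\N=\{0,1,\ldots\}$. The summand $\Lambda_{(i,j,k)}$ has degree $k+2j$ and dimension $\binom{2g}{k}-\binom{2g}{k-2}$. The summands of a given degree are irreducible and pairwise non-isomorphic representations of the symplectic group, and hence of its Zariski dense subgroup $\Sp(2g,\Z)$. So every graded $\Sp(2g,\Z)$-invariant subspace is a sum of some of the $\Lambda_t$.

Multiplication by $\theta$ and contraction generate an action of $\mathfrak{sl}_2$. For this action, $\Lambda_{(i,j,k)}$ is the weight $j-i$ space in the isotypic component of highest weight $i+j$. Call the vectors
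\[
(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(-1,0,2),\quad(0,-1,2)
\]
\emph{steps}. Write $E_{g+1}=E_g\oplus \Q a\oplus\Q b$.

\begin{lem}\label{lem:steps}
For $\Lambda_t\subset\Lambda E_g$, the space $\Lambda_t\wedge\Lambda(\Q a\oplus\Q b)$ lies in the sum of the $\Lambda_{t+s}$, over steps $s$ with $t+s\in\N^3$. For each such $s$, one of $\Lambda_t$, $\Lambda_t\wedge a$, $\Lambda_t\wedge a\wedge b$ has nonzero projection to $\Lambda_{t+s}$.
\end{lem}

\begin{proof}
As an $\mathfrak{sl}_2$-module, $\Lambda E_{g+1}=\Lambda E_g\otimes\Lambda(\Q a\oplus\Q b)$. In the second factor, $a$ and $b$ are invariant, while $1$ and $a\wedge b$ have weights $-1$ and $1$ and span the standard representation.

Let $t=(i,j,k)$. Multiplication by $a$ or $b$ preserves weight and highest weight, so it maps $\Lambda_t$ injectively to $\Lambda_{(i,j,k+1)}$. Multiplication by $1$ or by $a\wedge b$ changes the weight by $-1$ or $+1$ respectively, and the highest weight by $\pm1$. This gives the components $(i+1,j,k)$, $(i,j-1,k+2)$ in the first case, and $(i,j+1,k)$, $(i-1,j,k+2)$ in the second. By the Clebsch--Gordan formula for tensoring with the standard representation, each component is nonzero whenever its index lies in $\N^3$.
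\end{proof}

\section{Sutured TQFT}\label{sec:tqft}

\subsection{Sutured surfaces}

We follow \cite[section 3.1]{M11}. A \emph{background} $(\Sigma,F)$ is a compact oriented surface without closed components, with a set $F$ of $2n$ boundary points. These points cut each boundary circle into alternately positive and negative arcs. The unions of the closed positive and negative arcs are $C_+$ and $C_-$.

A \emph{set of sutures} is a properly embedded $1$-manifold $\Gamma$ with $\partial\Gamma=F$, dividing $\Sigma$ into closed regions $R_\pm\supset C_\pm$ with opposite signs on the two sides of $\Gamma$. Its \emph{Euler class} is $e(\Gamma)=\chi(R_+)-\chi(R_-)$. A component of $R_\pm$ disjoint from $\partial\Sigma$ is \emph{isolated}, and $\Gamma$ is \emph{isolating} if there is one. The disc with $2n$ marked points is $(D^2,F_n)$.

An \emph{inclusion} is an orientation-preserving embedding of a background $\Sigma_{in}$ in the interior of a background $\Sigma_{out}$, together with sutures $\Gamma_W$ on the complementary surface $W$. It takes sutures $\Gamma$ to $\Gamma\cup\Gamma_W$, and adds $e(\Gamma_W)$ to the Euler class. A gluing of boundary arcs or circles gives an inclusion, by shrinking the original surface into its interior.

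Call a gluing \emph{simple} if it identifies two disjoint arcs, each containing one point of $F$. A connected background other than a disc contains a non-separating arc from $C_+$ to $C_-$. Cutting along such arcs shows that every connected background is obtained from a disc by simple gluings.

\subsection{Axioms and previous results}

We use the axioms in their inclusion form, which is equivalent to the gluing form by \cite[lemma 3.1]{M11}. With the numbering of that paper, a \emph{sutured TQFT} consists of the following data and conditions.
\begin{itemize}
\item[1, 2.] There are abelian groups $V(\Sigma,F)$ and subsets $c(\Gamma)\subset V(\Sigma,F)$, invariant under homeomorphism of backgrounds and isotopy of sutures.
\item[3, 5.] Each inclusion has one or more linear maps $V(\Sigma_{in})\To V(\Sigma_{out})$, each taking $c(\Gamma)$ onto $c(\Gamma\cup\Gamma_W)$ for all $\Gamma$.
\item[4.] Disjoint unions give tensor products, of groups and of suture elements.
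\item[6.] If $\Gamma$ has a contractible closed component, then $c(\Gamma)=\{0\}$.
\item[7.] $V(D^2,F_1)=\Z$, and the suture elements of a single chord lie in $\{\pm1\}$.
\item[8.] Suture elements span each $V(\Sigma,F)$.
\item[9.] The stacking pairing on discs is nondegenerate up to sign.
\end{itemize}
Given axioms 1--8, axiom 9 is equivalent to the \emph{bypass relation} \cite[proposition 3.7]{M11}: the three chord diagrams of Euler class $0$ on $(D^2,F_3)$ have suture elements satisfying $c_0=\pm c_1\pm c_2$. The optional \emph{axiom 10} says that the maps of simple gluings are isomorphisms. We do not assume it unless we say so.

\begin{thm}[Mathews {\cite[lemma 3.2, proposition 3.10, theorem 5.1]{M11}}]\label{thm:discs}
In any sutured TQFT, each $c(\Gamma)$ has the form $\{\pm x\}$. The group $V(D^2,F_{n+1})$ is isomorphic to the free abelian group on words of length $n$ in two letters. Under this isomorphism the suture elements of a chord diagram are nonzero, and do not depend on the theory. The inclusion maps $V(D^2,F_{n+1})\To V(D^2,F_1)$ given by stacking against chord diagrams have no common kernel.
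\end{thm}

Independence of the theory holds because the isomorphism of \cite[theorem 5.1]{M11} carries creation and rotation to fixed algebraic operators, and these operations produce every chord diagram from a single chord.

\subsection{The exterior theory}\label{sec:exterior}

Let $H=H(\Sigma,F)=H_1(\Sigma,C_+)$, a lattice of rank $r=n-\chi(\Sigma)$, and let $U(\Sigma,F)=\Lambda H$. The group $H_0(R_+,C_+)$ is free on the isolated positive regions. The kernel of $H_1(R_+,C_+)\to H$ is $H_2(\Sigma,R_+)$, which is free on the isolated negative regions. The group $H_1(\Sigma,R_+)\cong H^1(R_-,C_-)$ is torsion-free.

So for non-isolating $\Gamma$, the lattice $L_\Gamma=H_1(R_+,C_+)$ is primitive in $H$, of rank $n-\chi(R_+)=(r-e(\Gamma))/2$. Put $\omega(\Gamma)=[L_\Gamma]$ in this case, and $\omega(\Gamma)=\{0\}$ if $\Gamma$ is isolating. The \emph{Euler summands} of a connected background are the groups $U^e=\Lambda^{(r-e)/2}H$. Those of a disconnected background are the tensor products of Euler summands of its components.

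On a disc, the boundary map identifies $H$ with the lattice $A$ on the set of positive arcs. The positive regions of chord diagrams give exactly the noncrossing partitions, so the nonzero suture elements are the noncrossing elements. The subgroups $Y_i$ and $Z_i$ are spanned by the chord diagrams with an outermost chord cutting off a given positive or negative boundary arc respectively.

The next result is Fink's \cite{Fink}. We give a proof in the language of inclusions, since we need the formula for the maps.

\begin{prop}\label{prop:U}
The pair $(U,\omega)$ is a sutured TQFT satisfying axiom 10.
\end{prop}

\begin{proof}
Axioms 1, 2, 4, 6 and 7 are immediate. Given an inclusion, let $S$ be the positive region of $\Gamma_W$, and let $C$ be the positive boundary of $\Sigma_{out}$. Put
\[
B=H_1(S,C),\qquad G=H_1(\Sigma_{in}\cup S,C),\qquad Q=H_0(S,C).
\]
These groups are free, and the triple $(\Sigma_{in}\cup S,S,C)$ gives an exact sequence
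\[
0\To B\To G\To H_{in}\stackrel{\delta}{\To}Q .
\]
Define $\Psi$ to be the composition
\begin{equation}\label{eq:Psi}
\Lambda H_{in}\To\Lambda(\ker\delta)=\Lambda(G/B)\To\Lambda G\To\Lambda H_{out}.
\end{equation}
The first map is contraction with all the coordinates of $\delta$ in a basis of $Q$. The second is multiplication by an element of $[B]$. The third is induced by inclusion. Note that $\Psi$ is homogeneous.

If $\Gamma$ is isolating, then so is $\Gamma\cup\Gamma_W$. Otherwise, with $R=R_+\cup S$, there is an exact sequence
\[
0\To B\To H_1(R,C)\To L_\Gamma\stackrel{\delta}{\To}Q\To H_0(R,C)\To0 .
\]
If $R$ has an isolated component, then $\delta(L_\Gamma)$ has smaller rank than $Q$, and the contraction kills $[L_\Gamma]$. If not, then $\delta(L_\Gamma)=Q$, and the contraction takes $[L_\Gamma]$ to $[L_\Gamma\cap\ker\delta]$. So $\Psi[L_\Gamma]$ is the image of the top wedge of $H_1(R,C)$ in $\Lambda H_{out}$. This vanishes if there is an isolated negative region, and is $[L_{\Gamma\cup\Gamma_W}]$ otherwise. Axioms 3 and 5 follow.

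For a simple gluing, each region of $\Gamma_W$ is a disc meeting $\partial\Sigma_{out}$ in one arc. So $B=Q=0$ and $H_{in}\cong G\cong H_{out}$, which gives axiom 10. On a disc, the products of the vectors $p_i-p_0$ are noncrossing and form a basis, so axiom 8 holds on discs, and then everywhere by simple gluings. The bypass relation is $(p_0-p_1)+(p_1-p_2)+(p_2-p_0)=0$.
\end{proof}

\begin{prop}[Rigidity]\label{prop:rigid}
Let $f,g$ be homomorphisms from an Euler summand of $U(\Sigma,F)$ to any abelian group. If $f(x)=\pm g(x)$ for each suture element $x$ of that summand, then $f=\pm g$.
\end{prop}

\begin{proof}
On a disc this is lemma \ref{lem:rigid}. A connected background comes from a disc by simple gluings, whose maps are isomorphisms preserving suture elements and Euler summands. So the result holds there too.

Now suppose it holds for summands $U_1$ and $U_2$, and consider $U_1\otimes U_2$. For each suture element $y\in U_2$ we have $f(\cdot\otimes y)=\pm g(\cdot\otimes y)$ on $U_1$. Apply the result for $U_2$ to the maps $y\mapsto f(\cdot\otimes y)$ and $y\mapsto g(\cdot\otimes y)$.
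\end{proof}

\section{Sutured TQFT = a quotient of the exterior theory}\label{sec:iso}

Fix a sutured TQFT $V$. By theorem \ref{thm:discs}, applied to $U$ and to $V$, each disc background $D$ has an isomorphism $\pi_D:U(D)\To V(D)$ taking each $\omega(\Gamma)$ to $c(\Gamma)$.

\subsection{Annuli}

\begin{lem}\label{lem:annulus}
Let $N$ be an annulus with $2s$ marked points on each boundary circle. There is a homomorphism $\pi_N:U(N)^0\To V(N)$ with $\pi_N\,\omega(\Gamma)=c(\Gamma)$ for all $\Gamma$ of Euler class $0$.
\end{lem}

\begin{proof}
We work in Euler class $0$ throughout. Let $\Gamma^*$ consist of $2s$ parallel arcs crossing $N$. Let $a$ be an arc crossing $N$, from $C_+$ to $C_-$, which meets $\Gamma^*$ once. For odd $m$, cut along $a$ and mark $m$ points on each copy of $a$, to obtain a disc $D_m$. Regluing preserves the Euler class, and gives maps $\Phi_m$ in $V$ and $\Psi_m$ in $U$. The map $\Psi_1$ is an isomorphism. Put
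\[
f_m=\Phi_m\pi_{D_m},\qquad \pi_N=f_1\Psi_1^{-1}.
\]
Up to isotopy, every set of sutures on $N$ is glued from sutures on some $D_m$. So it suffices to show that $f_m=\pm\pi_N\Psi_m$ for all odd $m$.

First we fill in one boundary circle of $N$ with a chord diagram. This gives inclusion maps $\kappa:V(N)\To V(D)$ and $\kappa':U(N)\To U(D)$, where $D$ is a disc. It turns $\Gamma^*$ into a chord diagram, so the elements of $\kappa\, c(\Gamma^*)$ have infinite order. The maps $\kappa f_m$ and $\pi_D\kappa'\Psi_m$ agree up to sign on each suture element, and hence up to a single sign by rigidity. The case $m=1$ gives $\kappa\pi_N=\pm\pi_D\kappa'$. So for each $m$ there is a sign $\eta$ with
\begin{equation}\label{eq:cap}
\kappa f_m=\eta\,\kappa\pi_N\Psi_m .
\end{equation}

Now use induction on $m$. The case $m=1$ holds by definition, so let $m\geq3$. Number the marked points on one copy of $a$ consecutively. For $j=1,2$, let $X_j\subset U(D_m)^0$ be spanned by the chord diagrams with an outermost chord joining $j$ to $j+1$. By \eqref{eq:YZ}, $X_1+X_2=U(D_m)^0$.

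After gluing, such a chord can be pushed across $a$, leaving $m-2$ crossings. By induction, then, $f_m$ and $\pi_N\Psi_m$ agree up to sign on each of these diagrams. Now $X_j$ is the image of the inclusion map from a smaller disc which adds this chord. Rigidity on the smaller disc gives a sign $\eta_j$ with
\begin{equation}\label{eq:Xj}
f_m=\eta_j\,\pi_N\Psi_m\quad\text{on }X_j .
\end{equation}

Isotope the strand of $\Gamma^*$ which meets $a$ into a zigzag crossing $a$ in $m$ points. There are two such zigzags, mirror images of each other. Cutting along $a$, one gives a suture element $x_1\in X_1$ and the other gives $x_2\in X_2$. Both $\kappa f_m(x_j)$ lie in $\kappa\,c(\Gamma^*)$, so they have infinite order. Comparing \eqref{eq:cap} and \eqref{eq:Xj} at $x_j$ gives $\eta_1=\eta=\eta_2$. Hence $f_m=\eta\,\pi_N\Psi_m$.
\end{proof}

\subsection{Main isomorphism}

\begin{thm}\label{thm:main}
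Let $V$ satisfy axioms 1--9. For every background there is a surjective homomorphism
\[
\pi:U(\Sigma,F)\To V(\Sigma,F)\quad\text{with}\quad\pi\,\omega(\Gamma)=c(\Gamma)\ \text{ for all }\Gamma .
\]
Moreover:
\begin{enumerate}
\item[(i)] $\pi$ is unique up to a sign on each Euler summand.
\item[(ii)] If $\Phi$ and $\Psi$ are maps of the same inclusion or gluing in $V$ and $U$, then $\Phi\pi=\pm\pi\Psi$ on each Euler summand.
\item[(iii)] The maps $\pi$ are all isomorphisms if and only if $V$ satisfies axiom 10.
\end{enumerate}
\end{thm}

\begin{proof}
By axiom 4 we may construct $\pi$ for connected $\Sigma$ only. We use induction on $-\chi(\Sigma)$, starting from discs. Let $a$ be a non-separating arc from $C_+$ to $C_-$. Cutting along $a$ gives a connected background $\Sigma_0$, which has a map $\pi_0$ by induction, and a simple gluing, with maps $\Phi_0$ in $V$ and $\Psi_0$ in $U$. Put $\pi=\Phi_0\pi_0\Psi_0^{-1}$. Then
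\begin{equation}\label{eq:once}
\pi\,\omega(\Gamma)=c(\Gamma)\quad\text{whenever $\Gamma$ meets $a$ transversely in one point.}
\end{equation}

Now let $\Gamma$ be any set of sutures transverse to $a$. Choose an interval $a'$ in the interior of $a$, with $\Gamma\cap a$ in its interior. As $\Sigma_0$ is connected, we can join the ends of $a'$ by an arc which is transverse to $\Gamma$, leaves $a$ on one side, returns on the other, and is otherwise disjoint from $a$. This gives a simple closed curve. Let $N$ be a thin annular neighbourhood of it, and let $\Gamma_W$ be the part of $\Gamma$ outside $N$. We have arranged three things.
\begin{itemize}
\item $\Gamma\cap N$ is a nonempty family of parallel arcs crossing $N$, so it has Euler class $0$.
\item $a\cap N$ is a single arc crossing $N$, from a positive to a negative boundary arc.
\item $\Gamma_W$ is disjoint from $a$.
\end{itemize}

Let $\Phi$ and $\Psi$ be the maps in $V$ and $U$ of the inclusion of $N$ with sutures $\Gamma_W$. Suppose $\Gamma'$ is a set of sutures on $N$ of Euler class $0$ which meets $a\cap N$ once. Then $\Gamma'\cup\Gamma_W$ meets $a$ once, so \eqref{eq:once} and lemma \ref{lem:annulus} give
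\[
\pi\Psi\,\omega(\Gamma')=c(\Gamma'\cup\Gamma_W)=\Phi\pi_N\,\omega(\Gamma').
\]
Cutting $N$ along $a\cap N$ gives a disc. The simple gluing identifies its Euler class $0$ summand with $U(N)^0$, and its suture elements with these $\omega(\Gamma')$. By rigidity on this disc, $\pi\Psi=\pm\Phi\pi_N$ on all of $U(N)^0$. Evaluating on $\omega(\Gamma\cap N)$ gives $\pi\,\omega(\Gamma)=c(\Gamma)$, as required.

Surjectivity follows from axiom 8, and (i) and (ii) follow from rigidity. If axiom 10 holds, then $\pi=\Phi_0\pi_0\Psi_0^{-1}$ is an isomorphism by induction. The converse follows from (ii) and proposition \ref{prop:U}.
\end{proof}

\subsection{Sutured Floer homology}

A set of sutures $\Gamma$ determines an $S^1$-invariant contact structure $\xi_\Gamma$ on $\Sigma\times S^1$. By \cite[proposition 4.1]{M11}, which rests on \cite{HKM}, the groups $SFH(-\Sigma\times S^1,-F\times S^1;\Z)$, the contact invariants $c(\xi_\Gamma)$ and the Honda--Kazez--Mati\'c maps satisfy axioms 1--10. So theorem \ref{thm:main} applies, and completes the proof of theorem \ref{thm:intro1}.

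\begin{cor}
There is an isomorphism $\Lambda H_1(\Sigma,C_+;\Z)\cong SFH(-\Sigma\times S^1,-F\times S^1;\Z)$ taking $\omega(\Gamma)$ to $c(\xi_\Gamma)$. It respects gluing maps, up to a sign on each Euler summand. For non-isolating $\Gamma$ and $\Gamma'$, we have $c(\xi_\Gamma)=c(\xi_{\Gamma'})$ if and only if $L_\Gamma=L_{\Gamma'}$. \qed
\end{cor}

Theorem \ref{thm:main} also shows that isolating sutures vanish in every sutured TQFT. This was proved by Massot \cite{Massot} for sutured Floer homology, and by Mathews \cite{M13} under axiom 10.

\section{Suture elements}\label{sec:elements}

\subsection{The marked lattice of a surface}

Let $P\subset F$ be the set of points at which, following the orientation of $\partial\Sigma$, a negative arc ends and a positive arc begins. The pair $(\Sigma,P)$ determines the background up to isotopy, and
\[
H=H_1(\Sigma,C_+)\cong H_1(\Sigma,P)\cong H_1(\Sigma,C_-).
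\]
Let $\partial:H\To\Z^P$ be the boundary map. Its image is the partition lattice given by the components of $\Sigma$.

Let $\ip{x}{y}$ be the intersection number of $x$ and $y$, after the ends of $x$ are slid from $P$ into $C_+$ and those of $y$ into $C_-$. This form is unimodular by Lefschetz duality. The numbers $\ip{x}{y}$ and $-\ip{y}{x}$ count the same crossings, except for one crossing for each pair of ends at a common point of $P$. So \eqref{eq:sym} holds, for the appropriate overall sign convention on intersection numbers. Thus $H$ is a marked lattice.

If $q$ is the point of $P$ preceding $p$ on its boundary circle, then $b_p$ is, up to sign, the class of the boundary segment from $q$ to $p$. Indeed this segment, pushed into the interior, crosses $y$ only near the ends of $y$ at $p$. Hence $\partial b_p=p-q$.

Suppose $\Sigma_0$ and $\Sigma_1$ are backgrounds with the same set $P$. For each $p$, attach an oriented band from the point $p\in\partial\Sigma_1$ to the interior of the positive arc of $\Sigma_0$ beginning at $p$. Keep only the marked points of $\Sigma_0$, and call the result $\Sigma_1*\Sigma_0$. Following the boundary orientation from any point leads to a marked point, so this is a background. The remaining boundary of $\Sigma_1$ lies in its positive arcs. A class from $\Sigma_1$, with its ends in $C_+$, can therefore be kept disjoint from $\Sigma_0$. So
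\[
H(\Sigma_1*\Sigma_0)=H(\Sigma_1)*H(\Sigma_0).
\]
Sutures on $\Sigma_0$ are also sutures on $\Sigma_1*\Sigma_0$, with $\Sigma_1$ in the positive region.

Attaching the bands to the negative arcs ending at the points $p$ gives, in the same way, a background $\Sigma_0*\Sigma_1$. Its lattice is $H(\Sigma_0)*H(\Sigma_1)$, and $\Sigma_1$ lies in the negative region.

\begin{lem}\label{lem:realise}
Every marked lattice $M$ is isomorphic to that of a background, possibly disconnected.
\end{lem}

\begin{proof}
If $\partial M=0$, the form is alternating and unimodular. Take a copy of $T_g$ at one point of $P$, and a disc at each other point. Otherwise write $M=\Z x*M'$ by lemma \ref{lem:peel}, with $\partial x=p-q$. The lattice $\Z x$ is realised by a disc carrying $p$ and $q$, with a disc at each other point. The lattice $M'$ is realised by induction on the rank. Now apply the operation $*$.
\end{proof}

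\subsection{Realising isomorphisms}

\begin{lem}\label{lem:arc}
Let $\Sigma$ be connected, and let $p,p'\in P$ lie on different boundary circles. Every $x\in H$ with $\partial x=p-p'$ is the class of an embedded arc.
\end{lem}

\begin{proof}
These classes form a coset $X$ of $H_1(\Sigma)$, which contains the class of some embedded arc. We show that Dehn twists act transitively on $X$. Let $\beta$ be a curve parallel to the boundary circle through $p$. All $x\in X$ have the same intersection number $x\cdot\beta=\pm1$, so the twist $T_\beta$ translates $X$ by $\pm\beta$.

Given a simple closed curve $\gamma$, band it to $\beta$ to obtain a curve $\gamma'$ disjoint from $\gamma$, with class $\gamma\pm\beta$. Then
\[
T_{\gamma'}T_\gamma^{-1}x=x+(x\cdot\gamma')\gamma'-(x\cdot\gamma)\gamma\equiv x\pm\gamma\pmod{\Z\beta},
\]
with a sign independent of $x$. Simple closed curves generate $H_1(\Sigma)$, so transitivity follows.
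\end{proof}

\begin{lem}\label{lem:homeo}
Let $\Sigma,\Sigma'$ be connected backgrounds with the same set $P$. Every isomorphism of marked lattices $\varphi:H(\Sigma)\To H(\Sigma')$ is induced by an orientation-preserving homeomorphism which is the identity on $P$.
\end{lem}

\begin{proof}
Since $\varphi$ preserves each $b_p$, each point of $P$ has the same predecessor in both surfaces. We use induction on the rank, in three cases.

Suppose some $p$ has a predecessor $q\neq p$. Then $H=\Z b_p\oplus\ker\partial_p$, and $\ker\partial_p=H_1(\Sigma,P\setminus\{p\})$. By induction, a homeomorphism induces $\varphi$ on $\ker\partial_p$. After an isotopy along the boundary segment following $q$, it also fixes $p$. It then preserves $b_p$, and so induces $\varphi$.

Suppose each boundary circle has one point of $P$, and $|P|\geq2$. Choose $x$ with $\partial x=p-p'\neq0$. By lemma \ref{lem:arc}, $x$ and $\varphi(x)$ are represented by embedded arcs, whose ends we slide into $C_+$. Cutting along these arcs gives connected backgrounds with lattices $x^\perp$ and $\varphi(x)^\perp$. By induction, a homeomorphism between them induces $\varphi|_{x^\perp}$.

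In each cut surface, $p$ and $p'$ divide one boundary circle into two segments, and each segment contains one copy of the arc. So we can isotope the homeomorphism to respect these copies and their identification. It then glues to a homeomorphism $\Sigma\to\Sigma'$ taking $x$ to $\varphi(x)$. This induces $\varphi$, since $H=\Z x\oplus x^\perp$.

Finally, if $|P|=1$, the claim is the surjectivity of the mapping class group onto $\Sp(2g,\Z)$ \cite[theorem 6.4]{FM}.
\end{proof}

\subsection{Classification}

Theorem \ref{thm:intro2} says that, for connected $\Sigma$, the lattices $L_\Gamma$ are exactly the admissible ones.

\begin{proof}[Proof of theorem \ref{thm:intro2}]
Let $\Gamma$ be non-isolating. The lattices $L_\Gamma=H_1(R_+,P)$ and $H_1(R_-,P)$ are primitive, have complementary ranks, and pair to zero in this order. So $L_\Gamma^\perp=H_1(R_-,P)$. Their images under $\partial$ are the partition lattices given by the components of $R_+$ and $R_-$. By the Mayer--Vietoris sequence, $H/(L_\Gamma+L_\Gamma^\perp)$ embeds in the free group $H_0(\Gamma,P)$. So $L_\Gamma$ is admissible.

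Conversely, let $L$ be admissible, and decompose $H=L_1*(M_0*L_2)$ as in lemma \ref{lem:split}. We first realise $(M_0,K)$. Take a connected surface of genus $m-t$ with boundary circles $\beta_0,\ldots,\beta_t$, where $\beta_i$ carries the point $p_i$. Choose disjoint simple closed curves $\gamma_1,\ldots,\gamma_{m-t}$ with connected complement. Let the negative region consist of:
\begin{itemize}
\item for each $i\geq1$, a collar of $\beta_i$, less a small half-disc along its positive arc;
\item a regular neighbourhood of the negative arc of $\beta_0$, the curves $\gamma_j$, and disjoint arcs joining each $\gamma_j$ to that negative arc.
\end{itemize}
The positive region consists of the half-discs and one connected region meeting $\beta_0$. So these sutures $\Gamma_0$ are non-isolating.

The lattice of this surface has rank $2m$. The homology of the negative region is the isotropic lattice $K_0$ of rank $m$ spanned by $\beta_1,\ldots,\beta_t$ and the $\gamma_j$. Hence $L_{\Gamma_0}=K_0=K_0^\perp$. Lemma \ref{lem:split}, applied to $K_0$, gives a basis with the same data $m,p_0,\ldots,p_t$ as that of $M_0$. Add a disc with one chord at each other point of $P$. We obtain a background $\Sigma_0$ with sutures $\Gamma_0$, and an isomorphism $(H(\Sigma_0),L_{\Gamma_0})\cong(M_0,K)$.

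By lemma \ref{lem:realise}, $L_1$ and $L_2$ are the lattices of backgrounds $\Sigma_1$ and $\Sigma_2$. Let $\Sigma'=\Sigma_1*(\Sigma_0*\Sigma_2)$. The sutures $\Gamma_0$ remain non-isolating on $\Sigma'$. We have an isomorphism $H(\Sigma')\cong H$ which takes the homology of their positive region to $L_1\oplus K=L$. Since $\partial H=A$, the surface $\Sigma'$ is connected. By lemma \ref{lem:homeo}, the isomorphism is induced by a homeomorphism $\Sigma'\to\Sigma$, which we may isotope to respect $F$. The image $\Gamma$ of $\Gamma_0$ has $L_\Gamma=L$.
\end{proof}

\subsection{Discs and once-punctured surfaces}

Extend the form to $\Lambda H$ by $\ip{v_1\wedge\cdots\wedge v_k}{w_1\wedge\cdots\wedge w_k}=\det\bigl(\ip{v_i}{w_j}\bigr)$.

\begin{cor}
On a disc, a nonzero $x\in\Lambda H$ is a suture element if and only if $x=v_1\wedge\cdots\wedge v_k$ for some $v_i\in H$ and $\ip{x}{x}=\pm1$.
\end{cor}

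\begin{proof}
Here $\partial$ is injective. If $L$ is admissible, then $L\cap L^\perp\subset\ker\partial=0$. So $H=L*L^\perp$, and $L$ is unimodular.

Conversely, let the span $L$ of the $v_i$ be unimodular, so that $H=L*L^\perp$. Apply lemma \ref{lem:bp} inside $L$. An element $y\in L$ with $\ip{b_p}{y}=0$ for all $p$ has $\partial y=0$, so the $b_p$ span $L$ rationally. The $\partial b_p$ generate a partition lattice, which is primitive and therefore equals $\partial L$. The same applies to $L^\perp$, so $L$ is admissible.
\end{proof}

\begin{cor}
The nonzero suture elements of $U(T_g)$ correspond to the primitive sublattices of $H_1(T_g)$ on which the intersection form has all elementary divisors $0$ or $1$.
\end{cor}

\begin{proof}
Here $\partial=0$, and $H/(L+L^\perp)$ is the cokernel of the map $L\to L^*$ given by the form.
\end{proof}

For $g=1$ every primitive sublattice qualifies, as in \cite{M13}. For $g=2$, the element $a_1\wedge(2b_1+a_2)$ is primitive and decomposable but is not a suture element.

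\section{Variations without axiom 10}\label{sec:without}

\subsection{Ideals}

An \emph{ideal} is a family of graded subgroups $I(\Sigma,F)\subset U(\Sigma,F)$, indexed by connected backgrounds, which is preserved by inclusion maps and is zero on discs.

\begin{prop}\label{prop:ideals}
\begin{enumerate}
\item[(i)] For each ideal $I$, the quotient $U/I$ is a sutured TQFT.
\item[(ii)] Each sutured TQFT whose groups split as direct sums by Euler class is $U/I$ for a unique ideal $I$.
\item[(iii)] For any sutured TQFT $V$, there is an ideal $I$ such that $V$ and $U/I$ have the same ranks, and $I=0$ only if $V\cong U$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Define $U/I$ on disconnected backgrounds by tensor products. In an inclusion map, fix suture elements on all incoming components but one. By rigidity, the remaining map is, up to signs on Euler summands, an inclusion map between connected backgrounds tensored with a fixed element. Since suture elements span, all inclusion maps descend to $U/I$. The axioms are inherited from $U$, as $I$ vanishes on discs.

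(ii) The kernels of the maps $\pi$ of theorem \ref{thm:main} are graded. So they are independent of sign choices, and form an ideal by part (ii) of that theorem.

(iii) Let $I=\gr\ker\pi$ be spanned by the highest degree components of elements of $\ker\pi$. It has the same rank as $\ker\pi$, and is zero only if $\ker\pi$ is. Let $\Psi$ be an inclusion map and $x\in\ker\pi$. By theorem \ref{thm:main}(ii), after changing the signs of some homogeneous components of $x$, its image under $\Psi$ lies in $\ker\pi$. Since $\Psi$ is homogeneous, it takes the top component of $x$ into $I$.
\end{proof}

We need two facts about the surfaces $T_g$. Note that $U(T_g)\otimes\Q=\Lambda E_g$.

\begin{lem}\label{lem:Tg}
\begin{enumerate}
\item[(i)] For an inclusion of $T_h$ in $T_g$, let $H'$ be the orthogonal complement of $H_1(T_h)$ in $H_1(T_g)$. The inclusion map is $x\mapsto z\wedge x$ for some $z\in\Lambda H'$. All elements of $\Sp(2g,\Z)$ arise as inclusion maps with $h=g$. Multiplication by each of $1$, $a$ and $a\wedge b$ arises, up to sign, with $g=h+1$.
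\item[(ii)] Each connected background has an inclusion in some $T_g$ whose map on $U$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use \eqref{eq:Psi}. All classes in $H_{in}$ are represented by closed curves, so $\delta=0$. If $Q\neq0$, the map is zero. Otherwise it is multiplication by the image of $[B]$. Here $B=H_1(S)$ is supported outside $T_h$, so this image lies in $\Lambda H'$.

A mapping class, followed by shrinking into the interior, gives an inclusion with product sutures on a collar. This realises $\Sp(2g,\Z)$. For $g=h+1$, take $S$ to be a band joining the two positive arcs, with zero, one or two further bands attached along $a$ and $b$.

(ii) Take a connected surface $W$ bounded by $\partial\Sigma$ and one more circle with two marked points. Choose an embedded tree in $W$ with one leaf on each positive arc. Add handles to $W$ until the complement of the tree is connected. Then $\Sigma\cup W$ is some $T_g$. Let $S$ be a regular neighbourhood of the tree and the positive arcs. This is a disc, so $B=Q=0$ and $G\cong H_{in}$. The complement of $\Sigma\cup S$ is connected and meets $\partial T_g$, so $G\to H_{out}$ is injective.
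\end{proof}

\subsection{Ranks}

Call $\Delta\subset\N^3$ a \emph{down-set} if, whenever $t\in\N^3$ and $t+s\in\Delta$ for a step $s$, we have $t\in\Delta$. A nonempty down-set contains $(0,0,0)$.

\begin{thm}\label{thm:ranks}
The sequences $\rank V(T_g)$, for sutured TQFTs $V$, are exactly the sequences
\[
\sum_{\substack{(i,j,k)\in\Delta\\ i+j+k=g}}\left[\binom{2g}{k}-\binom{2g}{k-2}\right]
\]
for nonempty down-sets $\Delta$. The down-set of $V$ is $\N^3$ if and only if $V\cong U$.
\end{thm}

\begin{proof}
Given $V$, take $I$ as in proposition \ref{prop:ideals}(iii). By lemma \ref{lem:Tg}(i), $I(T_g)\otimes\Q$ is graded and $\Sp(2g,\Z)$-invariant, so it is a sum of some of the $\Lambda_t$. Let $\Delta$ be the set of $t$ which do not occur for any $g$. It contains $(0,0,0)$, since $T_0$ is a disc. By lemmas \ref{lem:Tg}(i) and \ref{lem:steps}, if $\Lambda_t$ occurs, then so does each $\Lambda_{t+s}$. So $\Delta$ is a down-set, and the rank formula follows. If $\Delta=\N^3$, then all $I(T_g)$ vanish, since $U$ is torsion-free. Lemma \ref{lem:Tg}(ii) then gives $I=0$, so $V\cong U$. If $V\cong U$, then the ranks are $4^g$ and $\Delta=\N^3$.

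Conversely, given $\Delta$, let $J_g\subset\Lambda E_g$ be the sum of the $\Lambda_t$ with $t\notin\Delta$. By lemma \ref{lem:Tg}(i), and lemma \ref{lem:steps} applied one handle at a time, every inclusion map takes $J_h$ into $J_g$. For a connected background, put
\[
I(\Sigma,F)=\{x:\Psi(x)\in J_g\text{ for all $g$ and all inclusion maps }\Psi:U(\Sigma,F)\to U(T_g)\}.
\]
This is a graded subgroup. By rigidity, a composition of inclusion maps is an inclusion map up to signs on Euler summands, so $I$ is preserved by inclusion maps. It vanishes on discs by the last statement of theorem \ref{thm:discs}, since $J_0=0$. So $I$ is an ideal. Finally $I(T_g)=J_g\cap U(T_g)$, so $U/I$ has the required ranks.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:intro3}]
If $V\not\cong U$, some $(i,j,k)$ is missing from $\Delta$. Taking $i$ steps $(-1,0,2)$ and $j$ steps $(0,-1,2)$ shows that $(0,0,d)$ is missing, where $d=k+2i+2j$. So every triple with third coordinate at least $d$ is missing, and
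\[
\rank V(T_g)\leq(g+1)\sum_{l<d}\binom{2g}{l}=O(g^d).
\]
For each $d\geq1$, the triples with third coordinate less than $d$ form a down-set, whose ranks grow like a positive multiple of $g^d$.
\end{proof}

Uniqueness under axioms 1--9 alone already fails in genus zero. Take the theory built above from $\Delta=\{(0,0,0)\}$. On an annulus, consider non-isolating sutures containing a core circle. Their suture element in $U$ is nonzero. But every inclusion in a disc makes the core circle contractible, so this element vanishes in $U/I$.

\end{document}
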